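# Counting overflows: a short proof that boundedness of one-dimensional pushdown VAS is in EXPTIME

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leroux, Sutre and Totzke proved that boundedness of prefix-closed one-dimensional grammar-controlled vector addition systems is decidable in exponential time. We give a short proof that uses only textbook facts about context-free grammars. Cap the counter at an exponential value. The system is unbounded exactly when the capped counter can overflow arbitrarily often, so the problem reduces to finiteness of a context-free language. A separate last section extends the method to show that the problem is PSPACE-complete.

## 1. Introduction

A *one-dimensional grammar-controlled vector addition system* (1-GVAS) is a context-free grammar whose terminals are integers, together with an initial value $c_{\rm init}\in\mathbb N$. Numbers are written in binary. The *run* of a word from $c$ starts at $c$ and adds the letters one at a time. It is *legal* if it never becomes negative. A value is *reachable* if it ends a legal run from $c_{\rm init}$ on a word of the language. The system is *bounded* if finitely many values are reachable, and *prefix-closed* if its language is.

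**Theorem 1** (Leroux, Sutre, Totzke [1]). *Boundedness of prefix-closed 1-GVAS is decidable in exponential time.*

By the usual translations between grammars and pushdown automata, this is the counter-boundedness problem for one-dimensional pushdown vector addition systems. A bounded system can reach Ackermannian values [1], so reaching an exponential value does not witness unboundedness.

**Previous work.** The only proof of Theorem 1 that I know is the original one. It derives certificates of unboundedness from the hyper-Ackermannian bound on bad nested sequences of [2], and then analyses "growing patterns". Nine facts about a certificate of least rank bound its height and all its labels. Finally, an alternating polynomial-space machine searches for the certificate.

EXPTIME is still the upper bound quoted in 2026 [3]. PSPACE-hardness follows from Englert et al. [4]. Related decidability results concern coverability [5] and reachability [6, 7].

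**What is new.** We prove Theorem 1 through a new criterion, Theorem 2 below. One direction is immediate, and the other takes three short lemmas. We need no well-quasi-orders, fast-growing functions, ranks or alternation, and we never bound the height of a certificate. **Sections 2 and 3 are the whole proof.** Section 4, which is not needed for Theorem 1, improves the upper bound to PSPACE. To my knowledge this is also new.

**Borrowed ideas.** Our two types of lasso correspond to the two cases of the certificates in [1], and the claim in Lemma 4 is a version of the growing-pattern bound there. Lemma 5 adapts Rackoff's idea [8] of finishing a run quickly once the counter is large. Capped counters and least initial credits are familiar from energy games [9]. None of these works is used as a black box.

## 2. The criterion and the algorithm

### Normal form

The empty language is a trivial case. Otherwise, put the letter $c_{\rm init}$ in front of every word and start from $0$. Replace each nonzero letter $a$ by $|a|$ copies of its sign, using repeated doubling in the grammar. Then take all nonempty prefixes.

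Old reachable values stay reachable. Since the old language was prefix-closed, each new reachable value exceeds an old one by at most the largest number in the input. So boundedness is unchanged. By standard polynomial-time constructions [10], we may therefore assume the following about the grammar $G$, its start symbol $S$ and its language $L$.

- Rules have the form $X\to YZ$ or $X\to a$ with $a\in\{-1,0,1\}$, and the initial value is $0$.
- There are $n$ nonterminals, and each derives a terminal word.
- Every nonempty prefix of a word of $L$ is in $L$.

Write $\Sigma w$ for the sum of a word $w$, and put
$$N=2^n,\qquad K=3nN^2,\qquad B=3K=9n\,4^n .$$

The nodes of a parse tree are labelled by nonterminals, and each leaf also carries a letter. The *size* of a tree is its number of leaves. A derivation from a string of nonterminals is a *forest*. Given a start value, the *input* and *output* of a node are the counter values just before and after its yield is read. If $p$ is a proper ancestor of $q$ with the same label, *contracting* $(p,q)$ means replacing the subtree at $p$ by the subtree at $q$.

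We use two facts from the proof of the pumping lemma [10].

- **(F1)** Each nonterminal derives a word of length at most $N$. Fix one and call it the *default word*.
- **(F2)** A parse tree of size greater than $N$ has a contractible pair whose derivation $Y\Rightarrow^* uYv$ satisfies $1\le |uv|\le N$.

### The capped counter

In a *capped run*, which starts in $\{0,\dots,B\}$, a letter $a$ takes the value $c$ to $\min(c+a,B)$. Again the run is *legal* if it never becomes negative. Reading $+1$ at value $B$ is an *overflow*. At every moment,
$$\text{true value}=\text{capped value}+\text{number of overflows so far}.\tag{1}$$
Both kinds of run are *monotone*: raising the start value lowers no later value.

**Theorem 2.** *$G$ is unbounded if and only if legal capped runs from $0$ on words of $L$ can have arbitrarily many overflows.*

**Proof of Theorem 1 from Theorem 2.** Build a grammar with nonterminals $[c,X,d]$, where $0\le c,d\le B$, and rules
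$$\begin{aligned}
[c,X,e]&\to[c,Y,d]\,[d,Z,e] &&\text{for each rule } X\to YZ,\\
[c,X,c+a]&\to\varepsilon &&\text{for each rule } X\to a,\text{ if } 0\le c+a\le B,\\
[B,X,B]&\to \# &&\text{for each rule } X\to +1.
\end{aligned}$$
By induction on parse trees, $[c,X,d]$ derives $\#^k$ exactly when $X$ derives a word whose capped run from $c$ is legal, ends at $d$ and has $k$ overflows. Add a start symbol that rewrites to every $[0,S,d]$.

By Theorem 2, $G$ is bounded if and only if the new grammar has a finite language. The new grammar has $O(|G|B^3)$ rules, and finiteness of a context-free language is decidable in polynomial time [10]. ∎

## 3. Proof of Theorem 2

For a string $\sigma$ of grammar symbols and $c,d\in\mathbb N$, write $c\xrightarrow{\sigma}d$ if $\sigma$ derives a word whose run from $c$ is legal and ends at a value **at least** $d$. Write $c\xrightarrow{\sigma}_B d$ for the same statement about capped runs. By monotonicity, arrows of the same kind compose.

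A *lasso* consists of derivations $S\Rightarrow^*\gamma X\delta$ and $X\Rightarrow^*\alpha X\beta$, together with a chain of arrows of one of two types:
$$\text{(I)}\quad 0\xrightarrow{\gamma}c\xrightarrow{\alpha}c+1,
\qquad\qquad
\text{(II)}\quad 0\xrightarrow{\gamma}c\xrightarrow{\alpha}c\xrightarrow{X}d\xrightarrow{\beta}d+1 .$$
It is *short* if each of $\gamma\delta$ and $\alpha\beta$ is a string of at most $n$ nonterminals. It is *capped* if all its arrows hold for capped runs.

We will find a short lasso, make $c$ and $d$ small, and then cap its arrows.

**Lemma 3.** *If $G$ is unbounded, it has a short lasso.*

*Proof.* Let $h(X)$ be the least $c$ such that $c\xrightarrow{X}d$ for all $d$, or $\infty$ if there is none. Thus $h(S)=0$. A *run tree* is a parse tree together with an input from which its yield is legal. A node with label $X$ is *hot* if its input is at least $h(X)$. A *hot path* is a downward path of hot nodes starting at the root.

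*Claim. Fix $X$, $c$ and $k\ge1$. The run trees with root $X$, input $c$ and no hot path of $k$ nodes have only finitely many outputs.*

We use induction on $k$. If $c<h(X)$, the claim holds by the definition of $h$. Otherwise the root is hot, so for $k=1$ there are no such trees. For $k>1$, such a tree is either a leaf or has two subtrees, neither with a hot path of $k-1$ nodes. There are finitely many choices for the rule at the root. By induction there are finitely many outputs of the left subtree, and for each of them finitely many outputs of the right subtree. This proves the claim.

Now form a graph on the nonterminals with finite $h$. For each rule $X\to\lambda Y\rho$, where $\lambda\rho$ is a single nonterminal, draw an edge from $X$ to $Y$ if $h(X)\xrightarrow{\lambda}h(Y)$. Call the edge *strict* if even $h(X)\xrightarrow{\lambda}h(Y)+1$. A path of $k$ edges from $X$ to $Y$ gives
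$$X\Rightarrow^*\alpha Y\beta,\qquad |\alpha\beta|=k,\qquad h(X)\xrightarrow{\alpha}h(Y).$$
If the path contains a strict edge, the surplus persists, and $h(X)\xrightarrow{\alpha}h(Y)+1$.

Choose a strongly connected component $C$ that is reachable from $S$ and has no edge to another component. For each $X\in C$, a shortest path from $S$ gives $S\Rightarrow^*\gamma X\delta$ with $|\gamma\delta|<n$ and $0\xrightarrow{\gamma}h(X)$. If $C$ contains a strict edge, a simple cycle through that edge completes a short lasso of type (I).

Suppose that $C$ contains no strict edge, and pick $Z\in C$. By the claim, there is an $e$ such that every run tree with root $Z$, input $h(Z)$ and output at least $e$ has a hot path of $n+1$ nodes. Such trees exist by the definition of $h(Z)$. Take a smallest one.

Each node on its hot path has some label $Y\in C$ and input exactly $h(Y)$. Indeed, this holds at the root. If it holds at a node, then the step to its hot child is an edge of the graph, and this edge stays in $C$ and is not strict.

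Two of the $n+1$ nodes, $p$ above $q$, have the same label $X$, and hence the same input $c=h(X)$. Let $d$ be the output of $q$. The output of $p$ exceeds $d$, since otherwise contracting $(p,q)$ would give a smaller run tree with output at least $e$. So the path from $p$ to $q$ gives $X\Rightarrow^*\alpha X\beta$ with $|\alpha\beta|\le n$ and $c\xrightarrow{\alpha}c\xrightarrow{X}d\xrightarrow{\beta}d+1$. This completes a short lasso of type (II). ∎

**Lemma 4.** *If $G$ has a short lasso, it has one with $c\le 2K$ and, in type (II), $d\le K$.*

*Proof.* Let $\sigma$ be a string of at most $n$ nonterminals, and let $t\in\{0,1\}$.

*Claim. If $\sigma$ derives a word of sum at least $t$, then it derives such a word of length at most $K$.*

Take a shortest such word, and suppose it is longer than $nN$. Then (F2) applies to one tree of its forest and gives $Y\Rightarrow^*uYv$ with $1\le|uv|\le N$. Contraction shortens the word, so minimality forces $\Sigma uv\ge1$.

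A shortest chain of rules leading from $\sigma$ to $Y$ gives $\sigma\Rightarrow^*\lambda Y\rho$, a string of fewer than $2n$ nonterminals. Derive $\lambda u^kYv^k\rho$ with $k=2nN$, and expand its nonterminals to their default words. The result has sum at least $k-(2n-1)N>0$ and length at most $kN+2nN\le K$. This proves the claim.

A word of length at most $K$ is legal from every value at least $K$. So if $d>K$, we can replace $d$ by $K$: the $X$-arrow is only weakened, and the claim supplies the $\beta$-arrow. Next, if $c>2K$, replace $c$ by $2K$. The $\gamma$-arrow is only weakened, and the claim supplies the $\alpha$-arrow. In type (II), the default word supplies the $X$-arrow, because $2K-N\ge K\ge d$. ∎

**Lemma 5.** *Suppose $G$ has no capped lasso. Let $S\Rightarrow^*\pi\sigma\tau$, where $\sigma$ is a string of at most $n$ nonterminals. If $0\xrightarrow{\pi}_B c$ and $c\xrightarrow{\sigma}d$ with $d\le 2K+1$, then $c\xrightarrow{\sigma}_B d$.*

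*Proof.* Take a run witnessing $c\xrightarrow{\sigma}d$. If it never exceeds $B$, it is also a capped run and we are done. Otherwise it agrees with the capped run until it first exceeds $B$. So some forest for $\sigma$ has a *marked node* that the capped run from $c$ enters with value $B$, having been legal up to that point. Choose the forest and the marked node so that this node has least depth.

Suppose that two nodes on the path to the marked node, $p$ above $q$, have the same label $Y$. Let $e$ and $e'$ be their inputs in the capped run. Let $x$ be the word read before entering $p$, and $u$ the word read from there until entering $q$. Then
$$S\Rightarrow^*\pi xY\cdots,\qquad Y\Rightarrow^*uY\cdots,\qquad 0\xrightarrow{\pi x}_B e\xrightarrow{u}_B e'.$$
If $e'>e$, this gives a capped lasso of type (I), which is excluded. If $e'\le e$, contract $(p,q)$. By monotonicity the marked node is still entered legally with value $B$. Its depth has decreased, a contradiction.

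So the path has at most $n$ nodes. Hence $\sigma\Rightarrow^*z\rho$, where $z$ is the word read before the marked node and $\rho$ lists fewer than $2n$ labels: those of the marked node, of the right siblings along the path, and of the later roots. Expand $\rho$ to default words. The capped run reaches $B$ after $z$, and from then on stays at least $B-2nN\ge 2K+1\ge d$. ∎

**Proof of Theorem 2.** If there can be arbitrarily many overflows, then $G$ is unbounded by (1).

Conversely, let $G$ be unbounded. Lemmas 3 and 4 give a short lasso whose numbers are all at most $2K+1$. Suppose $G$ has no capped lasso. Since $S\Rightarrow^*\gamma\alpha X\beta\delta$, we can apply Lemma 5 to the arrows from left to right, with $\pi=\varepsilon,\gamma$ and, in type (II), $\pi=\gamma\alpha,\gamma\alpha X$. This shows that our lasso is capped, a contradiction.

So there is a capped lasso. Let the words $x,u$, and in type (II) also $w,v$, witness its arrows in order. For $k\ge1$ consider
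$$xu^k\ \text{ in type (I)},\qquad xu^kwv^k\ \text{ in type (II)}.\tag{2}$$
These are nonempty prefixes of words of $L$, so they lie in $L$. Their capped runs from $0$ are legal by monotonicity. By (1), we have $\Sigma u\ge1$ in type (I), and $\Sigma u\ge0$ and $\Sigma v\ge1$ in type (II). So the sums of the words (2) tend to infinity with $k$. By (1) again, so do their numbers of overflows. ∎

This completes the proof of Theorem 1.

## 4. Addendum: polynomial space

**Theorem 6.** *Boundedness of prefix-closed 1-GVAS is PSPACE-complete.*

All runs in this section are uncapped. The extra idea is that a huge tree contains a derivation $Y\Rightarrow^*uYvYw$ that can be iterated to reach $B$ quickly. Such branching derivations are also central in [6].

Write $\mathrm{in}(p)$ for the input of a node, $\Sigma p$ for the sum of its yield, and $|T|$ for the size of a tree. A run tree is *reduced* if every contractible pair $(p,q)$ with $\mathrm{in}(q)\le\mathrm{in}(p)$ has $\Sigma q<\Sigma p$. In a smallest forest witnessing an arrow, every subtree is reduced, since otherwise we could contract. Put
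$$\ell=\lceil\log_2B\rceil,\qquad m=n(\ell^2+1),\qquad M=(2nB)^m=2^{O(n^4)} .$$

**Lemma 7.** *Let $T$ be a reduced run tree with $|T|>M$. Then its root label derives a word with a prefix of length at most $4B|T|$ whose run from the input of $T$ is legal and ends at a value at least $B$.*

*Proof.* We may assume that all values in $T$ are below $B$. If some contractible pair has $\mathrm{in}(q)>\mathrm{in}(p)$, it suffices to repeat the part between $p$ and $q$ a total of $B$ times. So assume that, down each branch, nodes with equal labels have nonincreasing inputs. Their sums then strictly decrease and lie in $(-B,B)$. Hence every branch has fewer than $2nB$ nodes.

Let $p^*$ be the highest ancestor of $p$ with the same label, possibly $p$ itself. Put $s(p)=\mathrm{in}(p^*)-\mathrm{in}(p)$, so that $0\le s(p)<B$. Partition $\mathbb N$ into consecutive intervals of the form $[i,\,i+\lfloor i/\ell\rfloor]$. Their left endpoints begin $0,1$ and then grow by factors of at least $1+1/\ell$. Since $(1+1/\ell)^{\ell^2}\ge2^\ell\ge B$, at most $\ell^2+1$ intervals meet $[0,B)$. Colour each node $p$ by its label and the interval containing $s(p)$. This uses at most $m$ colours.

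Some node $p$ has two descendants $q,r$ of its own colour, with $q$ wholly to the left of $r$. Otherwise, in every subtree the nodes of the root's colour would lie on one branch, and the subtrees hanging off that branch would use fewer colours. Induction on the number of colours would then give $|T|\le(2nB)^m=M$.

Put $b=\lfloor s(p)/\ell\rfloor$. Since $p^*=q^*=r^*$ and the colours agree, both $\mathrm{in}(q)$ and $\mathrm{in}(r)$ are at least $\mathrm{in}(p)-b$. The three nodes give a derivation $Y\Rightarrow^*uYvYw$. Let $z_0$ be the yield of $p$, and let $z_{j+1}=uz_jvz_jw$. Then $Y$ derives every $z_j$. As $\Sigma uvw=\Sigma p-\Sigma q-\Sigma r\ge2-\Sigma p$, induction gives
$$\Sigma z_j\ge\Sigma p+2^{j+1}-2,\qquad |z_j|\le(2^{j+1}-1)|T| .$$

Moreover, $z_j$ is legal from $\mathrm{in}(p)+jb$. For the inductive step, run $z_{j+1}$ from $\mathrm{in}(p)+(j+1)b$. Because $\Sigma z_j\ge\max(\Sigma q,\Sigma r)$, each of its five factors starts at least $(j+1)b$ higher than the corresponding factor in $T$. So $u,v,w$ are legal, and both copies of $z_j$ start at $\mathrm{in}(p)+jb$ or higher.

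Finally, replace the yield of $p^*$ by $z_\ell$. Since $\mathrm{in}(p^*)\ge\mathrm{in}(p)+\ell b$, the prefix ending with $z_\ell$ is legal. It ends at a value at least $\mathrm{in}(p)+\Sigma p+2B-2\ge B$. Its length is at most $2^{\ell+1}|T|\le4B|T|$. ∎

**Lemma 8.** *If $G$ is unbounded, it has a lasso in which $\gamma\delta$ and $\alpha\beta$ are strings of at most $3n$ nonterminals, all numbers are at most $2^{O(n^4)}$, and every arrow has a witness of length at most $2^{O(n^4)}$.*

*Proof.* Put $M'=8BM$. Take the lasso given by Lemmas 3 and 4, and treat its arrows from left to right. For each arrow $c\xrightarrow{\sigma}d$, we either find a witness of length at most $4nM'$ or stop with another suitable lasso.

Take a smallest forest witnessing the arrow. If all its trees have size at most $M$, we have the witness. Otherwise let $T$ be the first subtree in postorder of size greater than $M$. Then $|T|\le2M$, and all subtrees wholly to its left have size at most $M$.

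Replace $T$ by a parse tree of the word from Lemma 7. Mark the last leaf of the prefix, or the root of the new tree if the prefix is empty. The resulting forest has this property:

> The run from $c$ enters the marked node legally with value at least $B-1$, and every subtree wholly to the left of that node has size at most $M'$.

Among marked forests for $\sigma$ with this property, choose one whose marked node has least depth. If the path to that node has at most $n$ nodes, finish with default words as in Lemma 5. This gives a legal run of length at most $4nM'$ that ends at a value at least $B-1-(2n-1)N\ge d$.

Otherwise, the first $n+1$ nodes of the path contain a contractible pair $(p,q)$. If $\mathrm{in}(q)\le\mathrm{in}(p)$, contraction would preserve the property and reduce the depth. So $\mathrm{in}(q)>\mathrm{in}(p)$. The earlier arrows, the path to $p$ and the path from $p$ to $q$ now form a lasso of type (I). Its strings have the stated lengths, and its numbers and witness lengths are $O(nM')$. ∎

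**Proof of Theorem 6.** Any lasso implies unboundedness, by the words (2). It therefore suffices to guess and verify a lasso as in Lemma 8.

Guess its two derivations, its numbers, and the counter values between consecutive symbols in each arrow. This leaves $O(n)$ assertions of the form "some run tree of size $k$ has root $Y$, input $e$ and output $e'$", where all guessed numbers have $O(n^4)$ bits.

An assertion with $k=1$ is checked directly. For $k>1$, guess the root rule, the value between the two subtrees, and their sizes. Verify the smaller subtree recursively, and then continue with the larger one in the same space. The recursion depth is $O(\log k)$, so this uses polynomial space. Savitch's theorem (NPSPACE = PSPACE) gives the upper bound.

For hardness, Englert et al. [4] prove that it is PSPACE-hard to decide whether a 1-GVAS with an acyclic (non-recursive) grammar reaches a value at least a given $t$. Such a grammar has a finite language $F$. The system whose language consists of the prefixes of $F\cdot(-t)\cdot(+1)^*$ is therefore unbounded exactly when the answer is yes. ∎
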